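\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{plan*}{Plan of the paper}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}\newcommand{\HH}{\mathbb H}\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}\newcommand{\CC}{\mathcal C}\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}\newcommand{\PP}{\mathcal P}\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\V}{\mathcal V}
\newcommand{\TS}{\mathcal T}\newcommand{\NN}{\mathcal N}\newcommand{\EE}{\mathcal E}
\newcommand{\sh}{\mathsf h}\newcommand{\sX}{\mathsf X}\newcommand{\sY}{\mathsf Y}
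\newcommand{\sZ}{\mathsf Z}\newcommand{\sD}{\mathsf D}\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\lambda}\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Smooth densities without Malliavin moments: the case of gPAM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the values of the generalized parabolic Anderson model in 2D, at distinct spatial points and arbitrary positive times, have a $C^\infty$ joint density wherever the coefficient $g$ does not vanish. We also show that the solution need not belong to $\DD^{1,2}$, so that the classical smoothness criterion is unavailable. Instead, we integrate by parts along Cameron--Martin vector fields which move the solution at the observation point, but whose delayed effect on the dynamics vanishes to any prescribed order.
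\end{abstract}

\tableofcontents

\section{Introduction}

Malliavin calculus was created to show that solutions of stochastic equations have \emph{smooth} densities. Cannizzaro, Friz and Gassiat \cite{CFG} brought it to singular SPDEs through the example of the generalized parabolic Anderson model (gPAM), formally given by
\begin{equation}\label{gpam}
(\partial_t-\Delta)u=g(u)\xi,\qquad u(0,\cdot)=u_0,
\end{equation}
with $\xi$ a spatial white noise on $\T^2$. Following \cite{Hai,GIP}, the solution is the limit of the classical solutions of
\begin{equation}\label{ren}
(\partial_t-\Delta)u_\eps=g(u_\eps)\xi_\eps-C_\eps\,(gg')(u_\eps),\qquad C_\eps=\tfrac1{2\pi}\log\tfrac1\eps+c_0,
\end{equation}
where $\xi_\eps$ is the convolution of $\xi$ with a compactly supported mollifier and $c_0\in\R$ is fixed. It is proved in \cite{CFG} that, before explosion, $u(t,x)$ is locally Malliavin differentiable, and that its law is absolutely continuous if $g\ge0$ and $g(u_0)\not\equiv0$.

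That argument gives no regularity of the density. For regularity one usually needs all moments of the Malliavin derivatives. The derivative in a direction $h\in L^2$ formally solves the tangent equation
\[
(\partial_t-\Delta)v=g'(u)\xi\,v+g(u)h .
\]
This is a linear Anderson model, and the moments of the linear Anderson model in 2D blow up in finite time \cite{Mat}. We show that this obstruction is present even for bounded $g$, and that the density is nevertheless smooth.

\begin{theorem}\label{main}
Let $g\in C_b^\infty(\R)$, $u_0\in C^\infty(\T^2)$ and $O=\{g\ne0\}$. Let $t_1,\dots,t_n>0$, let $x_1,\dots,x_n\in\T^2$ be distinct, and set $F=(u(t_1,x_1),\dots,u(t_n,x_n))$.
\begin{enumerate}[(i)]
\item The restriction of the law of $F$ to $O^n$ has a $C^\infty$ density.
\item Suppose that $u_0$ takes its values in a connected component $I$ of $O$, and that for some $c,k>0$ one has $|g(a)|\ge c\,(1\wedge\operatorname{dist}(a,\R\setminus I))^k$ on $I$. Then $F$ has a density in the Schwartz class $\mathcal S(\R^n)$.
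\end{enumerate}
\end{theorem}

Part (ii) covers the elliptic case $\inf|g|>0$, and also, for instance, $g=\sin$ with $0<u_0<\pi$.

\begin{theorem}\label{counter}
There are $g\in C_b^\infty(\R)$, $u_0\in C^\infty(\T^2)$ and $t_*>0$ such that $u(t,x)\notin\DD^{1,p}$ for every $x\in\T^2$, whenever $(p-1)t>t_*$.
\end{theorem}

The proof of Theorem \ref{main} has the following main points.

\begin{itemize}
\item Let $\la$ be large. Outside an event of probability $\la^{-p}$, any fixed number of derivatives of the solution map are bounded by $\la^{C(p)}$. Here $C(p)$ grows with $p$, so this alone does not give rapid decay of the characteristic function.

\item Perturb the noise by a function $H$ supported within distance $1/\la$ of $x_1$. The delayed effect of $H$, which is the part that the dynamics can amplify, is the pairing of $H$ with a function built from $u$ and the adjoint equation. Up to an error $\la^{-N}$, this function lies in a finite-dimensional space which depends polynomially on the rescaled noise and \emph{does not depend on $u$}. We take $H$ orthogonal to that space, and choose $N$ after $C(p)$. Iterated derivatives along $H$ are then of size $\la^{o(1)}$.

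\item The immediate effect of $H$ on $u(t_1,x_1)$ is its pairing with the Green function. The Green function is unbounded, while the space above consists of bounded functions, so this effect survives. A small ball estimate for Wiener polynomials makes this quantitative.

\item Since $H$ does not depend on time, it also acts during the initial layer, where $u$ has a different local description. The contribution of this layer must be cancelled too. Here we use the smoothness of $u_0$.
\end{itemize}

We next discuss earlier work and the scope of the result.

\medskip\noindent{\bf Densities.} After \cite{CFG}, absolute continuity was obtained by Gassiat and Labb\'e \cite{GL} for $\Phi^4_3$, and by Sch\"onbauer \cite{Sch} for a class of singular SPDEs with space-time noise. Like them, we use the adjoint equation. Smooth densities are known for non-singular SPDEs \cite{BP,MN,HuLe}, where smoothness on $\{g\neq0\}^n$ goes back to Bally and Pardoux \cite{BP}. They are also known for Gaussian rough differential equations \cite{CLL,CHLT}. These smoothness results rely on moments of all orders. To our knowledge, no regularity of the density was known for nonlinear gPAM.

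\medskip\noindent{\bf Methods.} Global existence for bounded $g$ is due to \cite{CFW,SZZ}. We need a quantitative version, for which we borrow the comparison with constant initial data from Esquivel and Schwarzfischer \cite{ES}, and use Borell's inequality as in \cite{CLL}. Our change of unknown is that of Doss and Sussmann \cite{Doss,Sus}. For linear $g$ it is the exponential transform of \cite{HL}. Local expansion in polynomials of the noise is the basic idea of \cite{Hai}. Hiding an inclusion by cancelling its multipole moments is an idea from near-cloaking \cite{AKLL}. Lemma \ref{small} is related to the negative moment bounds of Herry, Malicet and Poly \cite{HMP}; we prove it by Weyl differencing.

\medskip\noindent{\bf Scope.} We do not treat several times at one spatial point, rough initial data, or dimension three. Outside case (ii), we make no claim at the zeros of $g$.

\begin{plan*}
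Section \ref{sec2} concerns Wiener polynomials. Section \ref{sec3} contains the estimates on the equation and its linearization. In Section \ref{sec4} we construct the directions of differentiation, and in Section \ref{sec5} we prove Theorem \ref{main}. Theorem \ref{counter} is proved in the appendix.
\end{plan*}

\begin{notation*}
We take $\T^2=\R^2/2\pi\mathbb Z^2$ and write $P_s=e^{s\Delta}$. The spaces $\CC^\alpha=B^\alpha_{\infty,\infty}$ and $H^\alpha$ refer to the space variable. We fix $T\ge\max t_i$ and
\[
\sigma=10^{-3},\qquad\kappa=\sigma^3,\qquad\HH=H^{2-\sigma}(\T^2).
\]
Constants may depend on $g,u_0,c_0,T$ and the points $(t_i,x_i)$. We freely use Sobolev embeddings, the smoothing estimates for $P_s$, and the continuity of the products \cite[Ch.~2]{BCD}
\begin{equation}\label{prod}
\CC^\alpha\times\CC^{-\beta}\to\CC^{-\beta},\qquad H^\alpha\times\CC^{-\beta}\to H^{-\beta'},\qquad H^{1-\gamma}\times\CC^{-\beta}\to\CC^{-\beta-\gamma},
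\end{equation}
for $\alpha,\beta'>\beta>0$ and $0<\gamma<1-\beta$. Events indexed by $\la\to\infty$ have \emph{overwhelming probability} if their complements have probability $O(\la^{-L})$ for every $L$.
\end{notation*}

\section{Wiener polynomials in a nutshell}\label{sec2}

Let $\zeta$ be white noise on $\R^2$. Let $\PP_k$ be the sum of its chaoses of order at most $k$, and let $\PP=\bigcup_k\PP_k$. We recall the following from \cite[Ch.~6]{Jan}. The space $\PP$ is an algebra, and each $\PP_k$ is closed under convergence in probability. Elements of $\PP$ have stretched exponential tails, and a non-zero element is almost surely non-zero.

If $E\subset L^2(\R^2)$ is finite-dimensional, write $\zeta=\zeta^\perp+z$, with $z$ standard Gaussian in $E$ and independent of $\zeta^\perp$. Then $Q\in\PP_k$ is a polynomial in $z$ whose coefficients are Wiener polynomials in $\zeta^\perp$. Its part of degree $k$ is deterministic and equals $\bar Q(z):=\ip{\mathsf k}{z^{\otimes k}}$, where $\mathsf k$ is the kernel of $Q$ in the $k$-th chaos.

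The dilations $U_\mu a=\mu^{-1}a(\cdot/\mu)$ are unitary on $L^2(\R^2)$, so $\zeta_\mu:=U_\mu\zeta$ is again a white noise.

\begin{lemma}\label{small}
For $Q\in\PP\setminus\{0\}$ and $p\ge1$, there are $\mu_1,\dots,\mu_J\ge1$ such that
\[
\PR\Big(\sum_jQ(\zeta_{\mu_j})^2\le\epsilon\Big)\lesssim\epsilon^p,\qquad\epsilon>0.
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ has degree $k\ge1$. Choose $a\in L^2$ with $\bar Q(a)\ne0$. Fix $d$, and choose linear forms $\ell_1,\dots,\ell_J$ on $\R^d$ whose $k$-th powers form a basis of the homogeneous polynomials of degree $k$. Put $\mu_j=\mu^j$ and $\Lambda z=\sum_j\ell_j(z)U_{\mu_j}^{-1}a$. As $\mu\to\infty$, we have $U_{\mu_j}\Lambda z\to\ell_j(z)a$ weakly, and hence
\[
\bar Q(U_{\mu_j}\Lambda z)\to\bar Q(a)\,\ell_j(z)^k .
\]
Fix $\mu$ so large that the polynomials on the left also form a basis. Then $\Lambda$ is injective. Moreover, there are deterministic linear combinations $Q_1,\dots,Q_d$ of the $Q(\zeta_{\mu_j})$ with the following property. Conditionally on the part of $\zeta$ orthogonal to $\Lambda\R^d$,
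\[
Q_i=z_i^k+(\text{terms of lower degree in }z),
\]
where $z$ is a centred non-degenerate Gaussian vector of fixed law.

Let $S=\{z:\max_i|Q_i(z)|\le\epsilon\}$. Take i.i.d.\ vectors $z^l_0,z^l_1$, $l\le k$, distributed as $z/\sqrt k$. Applying Cauchy--Schwarz once in each of the $k$ summands gives
\[
\PR(z\in S)^{2^k}\le\PR\big(z^1_{\omega_1}+\dots+z^k_{\omega_k}\in S\text{ for all }\omega\in\{0,1\}^k\big).
\]
The alternating sum of $Q_i$ over these $2^k$ points is $k!\prod_l(z^l_0-z^l_1)_i$. On the last event, therefore, each $i$ admits an $l$ with $|(z_0^l-z_1^l)_i|\le2\epsilon^{1/k}$. This has probability $O(\epsilon^{d/k})$. So $\PR(\max_i|Q_i|\le\epsilon)\lesssim\epsilon^{d/(k2^k)}$, and it remains to take $d$ large.
\end{proof}

\section{The framework}\label{sec3}

\subsection{A change of unknown}

Let $\phi$ be the flow of $g$, that is, $\partial_a\phi(a,w)=g(\phi(a,w))$ and $\phi(0,w)=w$. It satisfies $g(\phi)=\phi_w\,g(w)$. Suppose that $(\partial_s-\Delta)X=\xi_\eps-f$ and $X(0)=0$, and put $Z=|\nabla X|^2-C_\eps$. By the chain rule, $u_\eps=\phi(X,w)$, where $w(0)=u_0$ and
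\begin{equation}\label{weq}
(\partial_s-\Delta)w=\F:=g(w)f+AZ+B\,\nabla X\cdot\nabla w+\Gamma\,|\nabla w|^2 .
\end{equation}
Here $A=g(w)g'(\phi)$, $B=2g'(\phi)$ and $\Gamma=\phi_{ww}/\phi_w$ are evaluated at $(X,w)$. These functions, and each of their derivatives, are bounded by $Ce^{C|X|}$ uniformly in $w$. Moreover, $\Gamma(0,\cdot)=0$. We call $(X,Z,f)$ a \emph{gauge}.

We now describe the limits of the gauges that we use. Let $\bar\xi$ be the mean of $\xi$ and let $Y=(-\Delta)^{-1}(\xi-\bar\xi)$. It is standard (see \cite{HL}) that, for every $\alpha>0$, $\xi\in\CC^{-1-\alpha}$ and $|\nabla Y_\eps|^2-C_\eps$ converges in probability in $\CC^{-\alpha}$ to a limit $Z_Y$. Fix a sequence $\eps\to0$ along which the convergence is almost sure. Let $\Omega_0$ be the set of $\xi$ with both properties. By \eqref{prod}, $\Omega_0+L^2=\Omega_0$. For $\xi\in\Omega_0$ set
\[
X_\xi(s)=\int_0^sP_r\xi\,dr=Y-P_sY+s\bar\xi,\qquad Z_\xi(s)=Z_Y-2\nabla Y\cdot\nabla P_sY+|\nabla P_sY|^2 .
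\]
By \eqref{prod}, the norms $\|\xi\|_{\CC^{-1-\kappa}}$ and $\sup_{s\le T}s^{\kappa/2}\|Z_\xi(s)\|_{\CC^{-\kappa}}$ are finite, and the mollified objects converge in these norms. Fix a set $\mathcal A\subset\Omega_0$, compact in $H^{-2}$ and of probability at least $1/2$, on which both norms are bounded.

\begin{definition}
An \emph{$R$-decomposition} of $\xi$ is a representation $\xi=\xi_0+h$ with $\xi_0\in\mathcal A$ and $\|h\|_{L^2}\le R$. We always assume that $R$ exceeds a large constant.
\end{definition}

By Borell's isoperimetric inequality \cite{Bor},
\begin{equation}\label{borell}
\PR(\xi\text{ has no $R$-decomposition})\le e^{-R^2/2}.
\end{equation}
The \emph{full gauge} is $(X_\xi,Z_\xi,0)$. Given an $R$-decomposition and $m\ge R$, the \emph{stopped gauge} is
\[
X(s)=X_{\xi_0}(s\wedge m^{-2}),\qquad Z(s)=Z_{\xi_0}(s\wedge m^{-2}),\qquad f=h+\1_{s>m^{-2}}P_{m^{-2}}\xi_0 .
\]
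It satisfies
\begin{equation}\label{gauge}
\|X\|_{\CC^{1-\kappa}}\lesssim1,\quad\|X\|_\infty\lesssim m^{-1+\kappa},\quad\|f-h\|_\infty\lesssim m^{1+\kappa},\quad\|Z(s)\|_{\CC^{-\kappa}}\lesssim m^\kappa s^{-\kappa}.
\end{equation}
The same bounds hold for its mollified version when $\eps$ is small.

\subsection{A priori bounds}

\begin{proposition}\label{apriori}
Given an $R$-decomposition, take the stopped gauge with $m=R^{1+\sigma}$. As $\eps\to0$, the solutions of \eqref{weq} converge in $C([0,T];\HH)$ to the unique mild solution $w$ of the limiting equation, and $\sup_{s\le T}\|w(s)\|_\HH\le m$. In particular, $u=\phi(X,w)$, and $F$ has moments of all orders.
\end{proposition}

\begin{proof}
We work with the mollified noise, at first with any $m\ge R$. Suppose that $\|w-a\|_\HH\le m$ up to some time, where $a$ is a constant. Then $A$ and $B$ are bounded and have $\CC^{1/2}$-norm $O(m)$. By interpolation and \eqref{gauge},
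\begin{equation}\label{coef}
\|A\|_{\CC^{2\kappa}}+\|B\|_{\CC^{2\kappa}}\lesssim m^{4\kappa},\qquad\|\Gamma\|_\infty\lesssim m^{-1+\kappa},\qquad\|\nabla w\|_{L^{2/\sigma}}\lesssim m .
\end{equation}
The same bounds hold for $A_w,B_w,\Gamma_w$. Thus $\|\F(s)\|_{H^{-2\kappa}}\lesssim m^{1+5\kappa}s^{-\kappa}$ by \eqref{prod}. For $0\le s-s'\le\delta:=m^{-\sigma/3}$ it follows that
\begin{equation}\label{duh}
\Big\|\int_{s'}^sP_{s-r}\F(r)\,dr\Big\|_\HH\le Cm^{1+5\kappa}\delta^{\sigma/2-2\kappa}\le m/4 .
\end{equation}

First take $m=R$ and a constant initial condition $a$. By \eqref{duh} and continuity, $\|w-a\|_\HH\le R$ up to time $R^{-\sigma/3}$. Hence $|u_\eps-a|\lesssim R$ up to that time, uniformly in $a$. Equation \eqref{ren} is autonomous and obeys the comparison principle. Iterating, the solution started from $u_0$ satisfies $\|u_\eps\|_\infty\lesssim R^{1+\sigma/3}$ on $[0,T]$.

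Now take $m=R^{1+\sigma}$ and $a=0$. Since $|w-u_\eps|\lesssim1$, for $s\ge\delta$ we have
\[
\|P_\delta w(s-\delta)\|_\HH\le C\delta^{-1}R^{1+\sigma/3}\le m/4.
\]
For $s\le\delta$ we have $\|P_su_0\|_\HH\le m/4$. Together with \eqref{duh} and continuity, this proves the bound on $[0,T]$.

By \eqref{prod}, $\F\in H^{-2\kappa}$ is a locally Lipschitz function of $(w,X,Z,f)\in\HH\times\CC^{1-\kappa}\times\CC^{-\kappa}\times L^2$. The singular Gronwall lemma gives convergence and uniqueness. The moments of $F$ follow from \eqref{borell}.
\end{proof}

From now on, $w$ refers to the gauge of Proposition \ref{apriori}.

\begin{lemma}\label{away}
In case (ii) of Theorem \ref{main}, if $\xi$ has an $R$-decomposition, then $|g(u)|\ge\exp(-R^{3/2})$ on $[0,T]\times\T^2$.
\end{lemma}

\begin{proof}
For the mollified noise, $u_\eps$ and $w$ stay in $I$ by comparison. Suppose that $I$ has a finite left endpoint $a$. Then $\ell=\log(w-a)$ satisfies $(\partial_s-\Delta)\ell\ge b'\cdot\nabla\ell+c'$, where
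\[
b'=B\nabla X+\Gamma\nabla w,\qquad c'=\frac{g(w)}{w-a}\big(f+g'(\phi)Z\big).
\]
As in \eqref{coef}, $\|b'\|_{\CC^{-2\sigma}}\lesssim R^{2\sigma}$ and $\|c'\|_{H^{-2\kappa}}\lesssim R^{1+2\sigma}s^{-\kappa}$. On any interval of length $R^{-5\sigma}$, the corresponding linear equation with zero initial value is solved by contraction in $H^{1+3\sigma}$, and its solution is $O(R^{1+2\sigma})$. The maximum principle then gives $\ell\ge-CR^{1+7\sigma}$ on $[0,T]$. Finally, $u_\eps-a\gtrsim w-a$. A finite right endpoint is treated in the same way.
\end{proof}

\subsection{The tangent equation and its adjoint}

Keep $\xi_0$ and $R$ fixed. Then $\F$ is a smooth function of $(w,h)\in\HH\times L^2$ with values in $H^{-2\kappa}$. Along the solution, its derivatives of order $k$ are $O(R^{C_k}s^{-\kappa})$. Its derivative in $w$ is $\LL v=b\cdot\nabla v+cv+g'(w)hv$, where
\[
b=B\nabla X+2\Gamma\nabla w,\qquad c=g'(w)(f-h)+A_wZ+B_w\nabla X\cdot\nabla w+\Gamma_w|\nabla w|^2 .
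\]
From \eqref{prod}, \eqref{gauge}, \eqref{coef} and $L^{1/\sigma}\subset\CC^{-2\sigma}$ we obtain
\begin{equation}\label{bc}
\|b\|_{\CC^{-2\sigma}}\lesssim R^{2\sigma},\qquad\|c\|_{\CC^{-2\sigma}}\lesssim R^{1+2\sigma}s^{-\kappa},\qquad\|\LL v\|_{H^{-3\sigma}}\lesssim R^2s^{-\kappa}\|v\|_{H^{1+3\sigma}} .
\end{equation}
We consider, in mild form, the equations
\begin{align}
(\partial_s-\Delta)v&=\LL v+S,\label{tan}\\
(-\partial_s-\Delta)\eta&=-\operatorname{div}(b\eta)+c\eta+g'(w)h\eta,\label{adj}
\end{align}
and write $\|S\|_*=\sup_ss^\kappa\|S(s)\|_{H^{-2\kappa}}$.

\begin{proposition}\label{linear}
Equation \eqref{tan} is well posed forward in $\HH$, and \eqref{adj} is well posed backward in $\CC^{1/2}$. Their solutions satisfy $\frac d{ds}\ip v\eta=\ip S\eta$. With $\tau=R^{-C_0}$, for a suitable constant $C_0\ge3$, the following hold.
\begin{enumerate}[(a)]
\item For $s_0\le s\le s_0+2\tau$,
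\[
\|v(s)-P_{s-s_0}v(s_0)\|_{H^{2-\sigma/2}}\le\tfrac12\|v(s_0)\|_\HH+\|S\|_* .
\]
If $v(s_0)=0$, then also $\|v(s)\|_{H^{1+3\sigma}}\lesssim\sup\|S\|_{H^{-1+4\sigma}}$.
\item For $s\le s_1$, we have $\|\eta(s)\|_{\CC^{1/2}}\le CR\,e^{CR^2(s_1-s)}\|\eta(s_1)\|_{\CC^{1/2}}$.
\item If $v(0)=0$, then $\sup_{s\le T}\|v(s)\|_\HH\le e^{CR^2}\|S\|_*$.
\item The map $h\mapsto w\in C([0,T];\HH)$ is smooth, and its $k$-th derivative is bounded by $e^{C_kR^2}$. Its derivative in a direction $H$ solves \eqref{tan} with $S=g(w)H$ and $v(0)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
On an interval of length $2\tau$, the Duhamel integral of $\LL v$ has $H^{2-\sigma/2}$-norm at most $R^C\tau^{\sigma/5}\sup\|v\|_\HH$. This gives well-posedness and the first part of (a), once $C_0$ is large. The second part follows in the same way from the last bound in \eqref{bc}.

For (b), use the norm $|\eta|_R=\|\eta\|_\infty+R^{-1/2}\|\eta\|_{\CC^{1/2}}$. It satisfies $\|\eta\|_{\CC^{3\sigma}}\lesssim R^{3\sigma}|\eta|_R$ and
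\[
|P_r\Xi|_R\lesssim\big(r^{-\alpha/2}+R^{-1/2}r^{-\alpha/2-1/4}\big)\|\Xi\|_{\CC^{-\alpha}},\qquad\alpha>0,\ r\le1 .
\]
If $|\eta|_R\le1$, then \eqref{bc} and $L^2\subset\CC^{-1}$ give
\[
\|\operatorname{div}(b\eta)\|_{\CC^{-1-2\sigma}}\lesssim R^{5\sigma},\qquad\|c\eta\|_{\CC^{-2\sigma}}\lesssim R^{1+5\sigma}s^{-\kappa},\qquad\|g'(w)h\eta\|_{\CC^{-1}}\lesssim R .
\]
On an interval of length $\epsilon_0R^{-2}$, the Duhamel operator therefore has norm $O(R^{-1/2}+\epsilon_0^{1/4})$. It is a contraction for a small constant $\epsilon_0$, and iteration gives (b). Both fixed points depend continuously on the gauge, so the duality identity follows from the mollified case.

By duality and (b), $\|v(s)\|_{H^{-2}}\le e^{CR^2}\|S\|_*$ if $v(0)=0$. By (a),
\[
\|v(s)\|_\HH\le C\tau^{-2}\|v(s-\tau)\|_{H^{-2}}+\tfrac12\|v(s-\tau)\|_\HH+\|S\|_*,
\]
and (c) follows. Smoothness in (d) comes from the implicit function theorem. Each derivative of $w$ solves \eqref{tan} with a source that is multilinear in derivatives of lower order. So the bounds follow from (c) by induction.
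\end{proof}

\section{Invisible directions}\label{sec4}

We realize $\xi$ as the periodic extension of the restriction of $\zeta$ to $[-\pi,\pi)^2$. A \emph{polynomial direction} is a finite sum $\sh=\sum_ip_i(\zeta)e_i$, with $p_i\in\PP$ and $e_i\in C_c^\infty(\R^2)$, such that $\int\sh=0$ almost surely. Its rescaling is
\[
\sh^\la(y)=\la\sum_ip_i(\zeta_\la)\,e_i(\la y).
\]
For large $\la$ we also regard $\sh^\la$ as a function on $\T^2$. Let $G(y)=-\frac1{2\pi}\log|y|$. This section is devoted to the following result.

\begin{theorem}\label{invisible}
For all $N,p\ge1$ there is a polynomial direction $\sh$ with the following properties.
\begin{enumerate}[(a)]
\item The Wiener polynomial $q=\ip\sh G$ is non-negative, and $\PR(q\le\epsilon)\lesssim\epsilon^p$.
\item There are events $\Omega_\la$ of overwhelming probability on which
\begin{equation}\label{inv}
\Big|\int_0^{s_2}\ip{\eta(s)g(w(s))}{\sh^\la}\,ds\Big|\le\la^{-N}\sup_{s\le s_1}\|\eta(s)\|_{\CC^{1/2}} .
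\end{equation}
This holds for every $R$-decomposition of $\xi$ with $R\le(\log\la)^{2/3}$, every $s_1\le T$, every solution $\eta$ of \eqref{adj} on $[0,s_1]$, and every $s_2\in[\la^{-1},s_1-\la^{-1}]$.
\end{enumerate}
\end{theorem}

\subsection{Trees}

For $L\ge1$, let $\Q_L=(-L^2,L^2)\times B_L\subset\R\times\R^2$. Let $\X$ be the space of continuous functions in $L^\infty(\R;\CC^{1/2}(\R^2))$, and let $\Y=L^{10}(\R;\CC^{-1/4}(\R^2))$. Write $\X(L)$ and $\Y(L)$ for the spaces of restrictions to $\Q_L$, with the quotient norms. Uniformly in $L$, $\X(L)$ is an algebra and $\Y(L)$ is a module over it. Solutions of $(\pm\partial_s-\Delta)U=0$, for either sign, are called caloric. We use two classical estimates.
\begin{itemize}
\item[(S)] Let $|\beta|\le1$, and let $\Xi\in\Y$ vanish for $|s|>L^2$. The convolution of $\partial_y^\beta\Xi$ with the forward or backward heat kernel has $\X$-norm $\lesssim L^2\|\Xi\|_\Y$. Indeed, $\partial^\beta P_r:\CC^{-1/4}\to\CC^{1/2}$ has norm $\lesssim1+r^{-7/8}$.
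\item[(C)] Let $U$ be caloric on $\Q_L$, and let $U_M$ be its Taylor polynomial at $0$ of parabolic degree less than $M$. The coefficients of $U_M$ are $\lesssim\sup|U|$, and $\|U-U_M\|_{\X(L')}\lesssim(L'/L)^M\sup|U|$ for $1\le L'\le L/2$.
\end{itemize}

A random distribution is a \emph{polynomial field} if all its pairings with test functions lie in one $\PP_k$. It is \emph{$\X$-tempered} if, for some $M$, its growth constant $\sup_{L\ge1}L^{-M}\|\cdot\|_{\X(L)}$ has moments of all orders. We define $\Y$-tempered fields in the same way. These properties are preserved by the products above, as one sees by mollification.

\begin{lemma}
Let $\Xi$ be a $\Y$-tempered polynomial field and let $|\beta|\le1$. There is an $\X$-tempered polynomial field $\mathcal I_\beta^\pm\Xi$ such that $(\pm\partial_s-\Delta)\mathcal I^\pm_\beta\Xi=\partial^\beta_y\Xi$ on $\R\times\R^2$.
\end{lemma}

\begin{proof}
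Take a parabolic dyadic partition of unity $(\chi_j)_{j\ge0}$. Let $U_j$ be the convolution of $\partial^\beta(\chi_j\Xi)$ with the appropriate heat kernel. By (S), $\|U_j\|_\X$ is at most $C2^{j(M+2)}$ times the growth constant of $\Xi$. For $j\ge2$, $U_j$ is caloric on $\Q_{2^{j-1}}$, and we subtract from it its Taylor polynomial of degree less than $M+3$. By (C), the resulting series converges in each $\X(L)$, with a bound polynomial in $L$. The construction is linear in $\Xi$, so it preserves $\PP_k$.
\end{proof}

Define the Gaussian fields
\[
\sX(s)=\1_{s>0}\int_0^sP_r\zeta\,dr,\qquad\sY(y)=\sX(1,y)+\int_1^\infty\big(P_r\zeta(y)-P_r\zeta(0)-y\cdot\nabla P_r\zeta(0)\big)\,dr .
\]
Then $-\Delta\sY=\zeta$, and $\sX(s)=\sY-P_s\sY$ for $s>0$. Set
\[
\sZ=\lim_{\eps\to0}\big(|\nabla\sY_\eps|^2-C_\eps\big),\qquad\sZ_+=\1_{s>0}\big(\sZ-2\nabla\sY\cdot\nabla P_s\sY+|\nabla P_s\sY|^2\big).
\]
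The two lists of noises that we need are
\[
\NN=\{1,\partial_1\sY,\partial_2\sY,\sZ\},\qquad\NN_+=\{1,\1_{s>0},\partial_1\sX,\partial_2\sX,\sZ_+\}.
\]
The field $\sY$ is the sum of the stationary field $\sX(1)$ and a smooth Gaussian field of polynomial growth. So the stochastic estimates of \cite{HL} and \eqref{prod} show that $\sX,\sY$ are $\X$-tempered, and that the noises are $\Y$-tempered polynomial fields.

\begin{definition}
The set $\TS$ of \emph{interior trees} is the smallest set which contains $1,s,y_1,y_2,\sY$ and is closed under products and under the maps $\ft\mapsto\mathcal I^\pm_\beta(\ft\nu)$, $\nu\in\NN$. The set $\TS_+$ of \emph{initial trees} is defined likewise, with $\sX$ and $\NN_+$ in place of $\sY$ and $\NN$.
\end{definition}

There are countably many trees and noises. Enumerate their non-zero growth constants as $K_1,K_2,\dots$, and put $K=1+\sum_j2^{-j}K_j/\|K_j\|_{L^j(\PR)}$. Then $K=K(\zeta)$ has all moments, and each $K_j$ is bounded by a deterministic multiple of $K$.

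\subsection{Expansions to all orders}

Apart from null sets, the arguments of this subsection are deterministic. Fix $\delta>0$ and one of the pairs $(\TS,\NN)$, $(\TS_+,\NN_+)$. We consider families whose members consist of a large number $\la$, a realization of white noise with $K\le\la$, and a function or distribution $U$ on $\Q_{\la^\delta}$. Bounds are required on each $\Q_{\la^{\delta'}}$ with $0<\delta'<\delta$, with constants that are uniform over the family.

\begin{definition}
We write $U\in\EE_N$ if, for every $\delta'<\delta$, there are finitely many trees $\ft_i$ and a constant $C$ such that each member of the family satisfies
\[
\Big\|U-\sum_ia_i\ft_i\Big\|_{\X(\la^{\delta'})}\le C\la^{-N}\quad\text{for some numbers }|a_i|\le\la^C .
\]
The numbers $a_i$ may depend on the member, but the list of trees may not. We define $\EE_N'$ in the same way, using products $\ft_i\nu_i$ of a tree and a noise, and the norm of $\Y(\la^{\delta'})$. Finally, $\EE_\infty=\bigcap_N\EE_N$ and $\EE'_\infty=\bigcap_N\EE'_N$.
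\end{definition}

\begin{lemma}\label{rules}\leavevmode
\begin{enumerate}[(a)]
\item Suppose that $|U|\le\la^C$ and $(\pm\partial_s-\Delta)U=\sum_{|\beta|\le1}\partial^\beta\Xi_\beta$ with $\Xi_\beta\in\EE_N'$. Then $U\in\EE_{N-2\delta}$. In particular, polynomially bounded caloric functions and their gradients lie in $\EE_\infty$.
\item Let $N,\alpha\ge0$. If $U\in\EE_N$ and $V\in\EE_N$ (resp.\ $\EE'_N$) have norms at most $\la^\alpha$, then $UV\in\EE_{N-\alpha}$ (resp.\ $\EE'_{N-\alpha}$). In particular, $\EE_\infty$ is an algebra and $\EE'_\infty$ is a module over it.
\item Let $U$ have components in $\EE_N$, $N\ge\frac12$, with $\|U-U(0)\|_\X\le\la^{-1/4}$. Let $\Phi$ be smooth, and suppose that $\Phi$ and each of its derivatives are bounded by $\la^{o(1)}$ on the unit ball around $U(0)$. Then $\Phi(U)\in\EE_{N-\alpha}$ for every $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
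For (a), take $\delta'<\delta''<\delta$ and expand $\Xi_\beta$ on $\Q_{\la^{\delta''}}$. Applying (S) to the remainders, we can write
\[
U=\sum_{\beta,i}a_{\beta,i}\,\mathcal I_\beta^\pm(\ft_i\nu_i)+U_1+U_2,\qquad\|U_1\|_{\X(\la^{\delta''})}\lesssim\la^{2\delta-N},
\]
with $U_2$ caloric on that cylinder. Since $K\le\la$, we have $|U_2|\le\la^C$. By (C), $U_2$ differs on $\Q_{\la^{\delta'}}$ from a polynomial of degree less than $M$ by $O(\la^{C-M(\delta''-\delta')})$. It remains to choose $M$ large.

For (b), multiply the two expansions. For (c), replace $\Phi$ by its Taylor polynomial at $U(0)$ of degree greater than $4N+1$, and use (b).
\end{proof}

\begin{proposition}\label{expand}
Let $\xi_0,h,R,s_1,\eta$ range as in Theorem \ref{invisible}(b), with $s_1\ge\la^{-1}$, $\sup\|\eta\|_{\CC^{1/2}}\le1$ and $K(\zeta_\la)\le\la$. Put $\Theta=\eta\,g(w)$. Consider $\Theta(s_0+s/\la^2,y/\la)$ as a function of $(s,y)$, and evaluate the trees at $\zeta_\la$.
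\begin{enumerate}[(a)]
\item For $\la^{-2+1/100}\le s_0\le s_1-\la^{-1}$, this family lies in $\EE_\infty$ for the interior trees, with $\delta=1/200$.
\item For $s_0=0$, it has an extension to negative times which lies in $\EE_\infty$ for the initial trees, with $\delta=1/100$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: passing to the full gauge.} Note that $e^{CR}=\la^{o(1)}$. Define
\[
\tilde w=\phi(X-X_\xi,w),\qquad\tilde\eta=\eta\,\frac{\phi_w(X_\xi,\tilde w)}{\phi_w(X,w)} .
\]
Then $u=\phi(X_\xi,\tilde w)$ and $\Theta=\tilde\eta\,g(\tilde w)$. The functions $\tilde w$ and $\tilde\eta$ solve \eqref{weq} and \eqref{adj} in the full gauge. For mollified noise this follows from the chain rule: tangent vectors in the two gauges are related by $\phi_w(X,w)v=\phi_w(X_\xi,\tilde w)\tilde v$, so that $v\eta=\tilde v\tilde\eta$. The equations pass to the limit by continuity.

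By \eqref{prod}, $\|X_\xi\|_{\CC^{1-\kappa}}\lesssim R$ and $\|Z_\xi(s)\|_{\CC^{-2\kappa}}\lesssim R^2s^{-\kappa}$. The difference $X-X_\xi$ is $O(R)$ in $L^\infty$ and $O(R^C)$ in $H^2$. Hence $\|\tilde w\|_\HH+\|\tilde\eta\|_{\CC^{1/2}}\le e^{CR}$. It follows that, in the full gauge, $\|\F(s)\|_{\CC^{-2\sigma}}\le e^{CR}s^{-\kappa}$, and therefore $\|\tilde w\|_{\CC^{3/2}}\le e^{CR}$. Duhamel's formula also shows that $X_\xi$ and $\tilde w$ are $\frac12$-H\"older in the parabolic metric, with constant $e^{CR}$.

For $s<0$ we set $X_\xi=Z_\xi=0$, $\tilde w=u_0$ and $\tilde\eta(s)=P_{-s}\tilde\eta(0)$. The equations then hold across $s=0$, provided that we set $\F=-\Delta u_0$ and $b=c=0$ for $s<0$.

\emph{Step 2: the noises.} Write $[U](s,y)=U(s_0+s/\la^2,y/\la)$. In case (a), $\la[X_\xi]$ solves the heat equation with source $\zeta_\la$ on $\Q_{\la^\delta}$. So $\la[X_\xi]=\sY+\sD$, with $\sD$ caloric and polynomially bounded. Mollifying and passing to the limit gives
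\[
[\nabla X_\xi]=\nabla\sY+\nabla\sD,\qquad[Z_\xi]=\sZ+2\nabla\sY\cdot\nabla\sD+|\nabla\sD|^2-\tfrac1{2\pi}\log\la .
\]
For each $\la$ this holds almost surely, for all $s_0$ at once. In case (b) the same identities hold with $\sX$, $\sZ_+$ and $\1_{s>0}\log\la$, and $\sD$ is caloric across $s=0$. By Lemma \ref{rules}, $[X_\xi]\in\EE_\infty$ and $[\nabla X_\xi],[Z_\xi]\in\EE'_\infty$. By Step 1 and scaling, the last two have $\Y(\la^\delta)$-norm at most $\la^{1/50}$, as do $1$ and $\1_{s>0}$. Also, $[\Delta u_0]\in\EE_\infty$ by Taylor's formula.

\emph{Step 3: induction on the order.} The rescaled equations in the full gauge are
\begin{gather*}
(\partial_s-\Delta)[\tilde w]=\la^{-2}[\F],\qquad(\partial_s-\Delta)[\nabla\tilde w]=\la^{-1}\nabla[\F],\\
(-\partial_s-\Delta)[\tilde\eta]=-\la^{-1}\operatorname{div}[b\tilde\eta]+\la^{-2}[c\tilde\eta].
\end{gather*}
Apart from the term $-\1_{s<0}\Delta u_0$, each of $\F,b\tilde\eta,c\tilde\eta$ is a finite sum of terms
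\[
\Phi(X_\xi,\tilde w)\times(\text{a monomial in }\nabla\tilde w,\tilde\eta)\times(\text{one of }\1_{s>0},\,\partial_iX_\xi,\,Z_\xi).
\]
After rescaling, the first two factors have $\X$-norm $\la^{o(1)}$. So the three expressions lie in $\EE'_{-1/4}$, with the zero expansion. Lemma \ref{rules}(a) then gives $[\tilde w],[\nabla\tilde w],[\tilde\eta]\in\EE_{1/2}$.

Suppose that these unknowns lie in $\EE_N$ with $N\ge\frac12$. By the H\"older bound of Step 1, Lemma \ref{rules}(c) applies to $([X_\xi],[\tilde w])$. By parts (b) and (c) of the lemma, $[\F],[b\tilde\eta],[c\tilde\eta]\in\EE'_{N-1/4}$. Because of the prefactor $\la^{-1}$, part (a) puts the unknowns in $\EE_{N+1/2}$. Hence they lie in $\EE_\infty$, and so does $[\Theta]$.
\end{proof}

At large times, initial trees are described by interior ones.

\begin{lemma}\label{late}
Let $\ft\in\TS_+$ and $M\ge1$. There are finitely many $\ft_i\in\TS$ and a constant $C$ such that
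\[
\operatorname{dist}_{L^\infty(B_1)}\big(\ft(s_0,\cdot),\operatorname{span}\{\ft_i(0,\cdot)\}\big)\le Cs_0^{-M}\qquad\text{for }s_0\ge C\vee K^{1/100}.
\]
\end{lemma}

\begin{proof}
Take $\la=s_0^{100}$ and $\delta=1/200$, and translate time by $s_0$. The translated cylinder lies in $\{s>0\}$. There $\sX-\sY$ is caloric and polynomially bounded. As in Step 2 above, the translate of $\sX$ lies in $\EE_\infty$ and the translates of $\NN_+$ lie in $\EE'_\infty$, for the interior trees. Translates of polynomials also lie in $\EE_\infty$. By Lemma \ref{rules}(a), (b) and induction on the construction of $\ft$, we get $\ft(s_0+\cdot,\cdot)\in\EE_\infty$. Evaluate at time $0$.
\end{proof}

\subsection{Proof of Theorem \ref{invisible}}

\emph{Step 1: a polynomial projection.} Consider a finite family of bounded polynomial fields on $B_1$, and let $V$ be its random span. Choose members $\psi_1,\dots,\psi_k$ and functions $e_1,\dots,e_k\in C_c^\infty(B_1)$, with $k$ maximal, such that $\mathsf d=\det(\ip{e_i}{\psi_j})$ is a non-zero element of $\PP$. Set
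\[
\Pi_V\psi=\det\begin{pmatrix}\psi&(\psi_j)_j\\(\ip{e_i}\psi)_i&(\ip{e_i}{\psi_j})_{i,j}\end{pmatrix}.
\]
This operator preserves polynomial fields, and $\Pi_V\psi-\mathsf d\,\psi\in V$. By maximality of $k$, it annihilates each member of the family. Since $\mathsf d\ne0$ almost surely, $\ker\Pi_V=V$ almost surely.

\emph{Step 2: the constraints.} Let $\ft_1',\dots,\ft'_r\in\TS_+$ be the trees given by Proposition \ref{expand}(b) for accuracy $\la^{-N}$ and $\delta'=1/200$. Let $\la^{C_1}$ bound their coefficients. Let $V$ be the span of the constant $1$ and of finitely many fields $\ft(0,\cdot)|_{B_1}$ with $\ft\in\TS$. We include the trees given by Proposition \ref{expand}(a) for accuracy $\la^{-N}$, and those given by Lemma \ref{late} for each $\ft'_l$, with $M=100(N+C_1)+1$. By that lemma, the integrals
\[
\psi_l'=\int_0^\infty\Pi_V\ft_l'(s,\cdot)\,ds
\]
converge almost surely in $L^\infty(B_1)$. They are therefore bounded polynomial fields. Let $W$ be the span of $V$ and the $\psi_l'$.

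The function $G$ is unbounded, so $G\notin W$ and $\Pi_WG\ne0$ almost surely. Hence there is $e\in C_c^\infty(B_1)$ for which $Q=\ip e{\Pi_WG}$ is a non-zero element of $\PP$. Put $\sh_0=\Pi_W^*e$. This is a polynomial direction, and almost surely
\begin{equation}\label{orth}
\sh_0\perp V,\qquad\int_0^\infty\ip{\sh_0}{\ft_l'(s,\cdot)}\,ds=\mathsf d^{-1}\ip{\sh_0}{\psi_l'}=0,\qquad\ip{\sh_0}G=Q .
\end{equation}
Here $\mathsf d$ is the determinant associated with $V$.

\emph{Step 3: the estimate for $\sh_0$.} Assume that $K(\zeta_\la)\le\la$ and $\sup\|\eta\|_{\CC^{1/2}}\le1$, and evaluate $\sh_0$ and the trees at $\zeta_\la$. We have
\[
\ip{\Theta(s)}{\sh_0^\la}=\la^{-1}\ip{\Theta(s,\cdot/\la)}{\sh_0}.
\]
Let $S=\la^{1/100}$. For $S\la^{-2}\le s\le s_2$, this is $O(\la^{-N-1}\|\sh_0\|_{L^1})$, by Proposition \ref{expand}(a) and $\sh_0\perp V$. On $[0,S\la^{-2}]$ we use the expansion of Proposition \ref{expand}(b). By \eqref{orth} and Lemma \ref{late}, its terms satisfy
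\[
\la^{C_1}\Big|\int_0^S\ip{\sh_0}{\ft'_l(s,\cdot)}ds\Big|=\la^{C_1}\Big|\int_S^\infty\ip{\sh_0}{\ft'_l(s,\cdot)}ds\Big|\lesssim\la^{C_1}S^{1-M}\|\sh_0\|_{L^1}=\la^{-N}\|\sh_0\|_{L^1}.
\]
Altogether,
\begin{equation}\label{inv0}
\Big|\int_0^{s_2}\ip{\Theta(s)}{\sh_0^\la}\,ds\Big|\lesssim\la^{-N-1}\|\sh_0(\zeta_\la)\|_{L^1}.
\end{equation}

\emph{Step 4: several scales.} Take $\mu_1,\dots,\mu_J$ from Lemma \ref{small} and set
\[
\sh=\sum_j\mu_j\,Q(\zeta_{\mu_j})\,\sh_0^{\mu_j}.
\]
Since $\sh_0$ has mean zero, $\ip{\sh_0^\mu}G=\mu^{-1}Q(\zeta_\mu)$. Thus $q=\sum_jQ(\zeta_{\mu_j})^2$, which proves (a). Moreover, $\sh^\la=\sum_j\mu_jQ(\zeta_{\la\mu_j})\sh_0^{\la\mu_j}$. Let $\Omega_\la$ be the event that $K$, $|Q|$ and $\|\sh_0\|_{L^1}$ are at most $\la^{1/3}$ at each $\zeta_{\la\mu_j}$, with the null sets above removed. It has overwhelming probability. On it, \eqref{inv0} at the scales $\la\mu_j$ gives \eqref{inv} for large $\la$.\qed

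\section{Smoothness of the joint density}\label{sec5}

We estimate $\E[\chi(F)e^{i\theta\cdot F}]$ for large $\theta\in\R^n$. In case (i) we take $\chi\in C_c^\infty(O^n)$, and in case (ii) we take $\chi$ to be a monomial. After relabelling and translating, we may assume that $|\theta_1|=\max_i|\theta_i|$ and $x_1=0$. Fix an integer $p\ge1$ and put
\[
\la=|\theta_1|^{1/6},\qquad R=8\sqrt{p\log\la}.
\]
Let $\sh=\sum_{i\le d}p_ie_i$ be given by Theorem \ref{invisible}, with small ball exponent $p/\sigma$ and with $N$ to be chosen in terms of $p$. We may take the $e_i$ orthonormal. Let $E$ be the span of the functions $\la e_i(\la\cdot)$, and write $\zeta=\zeta^\perp+z$ with $z\in E$. We abbreviate $H=\sh^\la$ and $q=q(\zeta_\la)$.

Let $L$ be a constant, to be chosen last. Outside an event of probability $O(\la^{-p})$, $\zeta^\perp$ has the following properties.
\begin{enumerate}[(1)]
\item The noise $\xi-z$ has an $R/2$-decomposition $\xi_0+h_0$. This follows from \eqref{borell} with $R/4$, and from $\PR(|z|>R/4)\lesssim\la^{-p}$.
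\item The polynomials $z\mapsto H\in E$ and $z\mapsto q$ have coefficients bounded by a power of $\log\la$. Indeed, these coefficients are Wiener polynomials whose laws do not depend on $\la$.
\item The set of $z$ with $\zeta^\perp+z\notin\Omega_\la$ has Gaussian measure at most $\la^{-L}$. This follows from Markov's inequality.
\end{enumerate}
Fix such a $\zeta^\perp$. For $z$ in the ball $\BB=\{|z|\le R/2\}$, we use the $R$-decomposition $\xi=\xi_0+(h_0+z)$. Then $w$ and $F$ are smooth functions on $\BB$, and $X$ does not depend on $z$. We differentiate along the vector field
\[
\V=H(z)\cdot\nabla_z .
\]

\subsection{Differentiating the solution map}

The function $v=\V w$ solves \eqref{tan} with source $g(w)H$ and $v(0)=0$. For $t\le T$, put $t^-=0$ if $t\le2\tau$, and $t^-=t-\tau$ otherwise. Splitting the source at time $t^-$, we write
\begin{equation}\label{split}
v(t)=\rho_t+v_t(t).
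\end{equation}
Here $\rho_t$ is the value at time $t$ of the solution with source $\1_{[0,t^-]}g(w)H$. The function $v_t$ solves \eqref{tan} on $[t^-,t]$ with source $g(w)H$ and $v_t(t^-)=0$.

\begin{proposition}\label{tame}
If $N$ and then $L$ are chosen large enough, then uniformly in $t\le T$,
\[
\|\rho_t\|_{C^p(\BB;\HH)}\le\la^{-2},\qquad\sup_\BB\|\V^kw(t)\|_\HH\le\la^{o(1)}\quad(0\le k\le p+1).
\]
\end{proposition}

\begin{proof}
If $t\le2\tau$, then $\rho_t=0$, so suppose that $t>2\tau$. Note that $e^{CR^2}=\la^{64Cp}$. Differentiate the equation for $\rho_t$ in $z$, and use Proposition \ref{linear}(a), (c), (d) together with (2). This gives
\begin{equation}\label{crude}
\|\rho_t\|_{C^{2p}(\BB;\HH)}+\sup_\BB\|\rho_t\|_{H^{2-\sigma/2}}\le\la^{C_*}
\end{equation}
for large $\la$. The exponent $C_*$ depends on $p$ but \emph{not on $N$}, because $H$ and its derivatives contribute only factors $\la^{o(1)}$.

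Let $\eta$ solve \eqref{adj} with $\eta(t)=\varphi\in H^2$. By duality,
\[
\ip{\rho_t}\varphi=\int_0^{t^-}\ip{\eta\,g(w)}H\,ds .
\]
Both $t^-$ and $t-t^-$ are at least $\tau\ge\la^{-1}$. If $\zeta^\perp+z\in\Omega_\la$, then \eqref{inv} and Proposition \ref{linear}(b) give $\|\rho_t\|_{H^{-2}}\le\la^{C_*-N}$, after increasing $C_*$. Interpolating with \eqref{crude}, we get
\[
\|\rho_t\|_\HH\le\la^{C_*-N\sigma/8}.
\]
The Gaussian density on $\BB$ is $\gtrsim\la^{-8p}$. So by (3), if $L>Nd+8p$, every point of $\BB$ lies within distance $\la^{-N}$ of such a $z\in\BB$. By \eqref{crude}, the last bound then holds on all of $\BB$, up to a factor $2$. The Landau--Kolmogorov inequality, applied on unit balls contained in $\BB$, now yields
\[
\|\rho_t\|_{C^p}\lesssim\|\rho_t\|_{C^0}^{1/2}\|\rho_t\|_{C^{2p}}^{1/2}\lesssim\la^{C_*-N\sigma/16}.
\]
Choosing $N=16(C_*+3)/\sigma$ proves the first claim.

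The second claim holds for $k=0$ by Proposition \ref{apriori}. Suppose that it holds up to order $k\le p$, for all times. For $j\le k$, the function $\V^jv_t$ solves \eqref{tan} on $[t^-,t]$ with zero initial value. Its source is a sum of derivatives of $\F$, applied to $\V^iw$ and $\V^iH$ with $i\le j$ and to $\V^iv_t$ with $i<j$. The interval has length at most $2\tau$. So Proposition \ref{linear}(a) and induction on $j$ give $\|\V^kv_t\|_\HH\le\la^{o(1)}$. By \eqref{split}, $\V^{k+1}w(t)=\V^k\rho_t+\V^kv_t(t)$, which completes the induction.
\end{proof}

\subsection{Non-degeneracy}

\begin{proposition}\label{nondeg}
Uniformly on $\BB$,
\[
\V F_i=\la^{-1}\big(\1_{i=1}\,g(F_1)\,q+O(\la^{-1/20})\big).
\]
\end{proposition}

\begin{proof}
We omit factors $\la^{o(1)}$. Let $t=t_i$. We have $\V F_i=(\phi_w(X,w)\,v)(t,x_i)$ and $\phi_w\,g(w)=g(u)$. The contribution of $\rho_t$ is $O(\la^{-2})$. So it suffices to compute $v_t(t,x_i)$.

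The function $H$ has mean zero, is supported in $\{|y|\lesssim1/\la\}$, and satisfies $\|H\|_{L^r}\lesssim\la^{1-2/r}$. Choose $r$ with $2/r=2-4\sigma$, so that $L^r\subset H^{-1+4\sigma}$. On $[t^-,t]$ we then have
\begin{equation}\label{vt}
\|v_t(s)\|_{H^{1+3\sigma}}\lesssim\la^{-1+4\sigma},\qquad|\ip{v_t(s)}\varphi|\lesssim\la^{-3/2}\|\varphi\|_{\CC^{1/2}} .
\end{equation}
The first bound is Proposition \ref{linear}(a). The second follows by duality from Proposition \ref{linear}(b), since $R^2\tau\le1$ and $|\ip H\psi|\lesssim\la^{-3/2}\|\psi\|_{\CC^{1/2}}$.

Put $\delta=\la^{-1/5}<\tau$ and write
\[
v_t(t)=P_\delta v_t(t-\delta)+\int_0^\delta P_s(\LL v_t)(t-s)\,ds+\int_0^\delta P_s\big(g(w(t-s))H\big)\,ds .
\]
The heat kernel at time $\delta$ has $\CC^{1/2}$-norm $O(\delta^{-5/4})$. So the first term is $O(\la^{-5/4})$, by \eqref{vt}. Since $P_s:H^{-3\sigma}\to L^\infty$ has norm $O(s^{-2/3})$, the second term is $O(\la^{-1-1/15+4\sigma})$, by \eqref{bc} and \eqref{vt}.

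Near time $t$, $w$ is bounded in $\HH$ and $\partial_sw$ is bounded in $H^{-\sigma}$. Hence
\[
|w(t-s,y)-w(t,0)|\lesssim s^{1/3}+|y|^{1/2}.
\]
Also, $\int_0^\delta\|P_s|H|\|_\infty\,ds\lesssim\la^{-1}\log\la$. We may therefore replace $g(w(t-s,y))$ by $g(w(t,0))$ in the third term, at a cost $O(\la^{-1-1/15})$.

Finally, near $0$ the kernel of $\int_0^\delta P_s\,ds$ equals $G(y)$ plus a constant plus $O(|y|^2/\delta)$. Away from $0$ it is exponentially small in $1/\delta$. Thus
\[
\int_0^\delta P_sH(x_i)\,ds=\1_{i=1}\,\la^{-1}q+O(\la^{-2}).
\]
Since $1/15-4\sigma>1/20$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\omega:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\zeta^\perp$ satisfying (1)--(3), set
\[
a(z)=\chi(F)\;\omega(16|z|^2/R^2)\;\big(1-\omega(\la^\sigma q)\big).
\]
For all other $\zeta^\perp$, set $a=0$. The function $a$ is supported in the interior of $\BB$. By Theorem \ref{invisible}(a), it equals $\chi(F)$ outside an event of probability $O(\la^{-p})$. Since $\chi(F)\in L^2$,
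\[
\E[\chi(F)e^{i\theta\cdot F}]=\E[a\,e^{i\theta\cdot F}]+O(\la^{-p/2}).
\]

Let $\Psi=\theta\cdot F/\theta_1$. On the support of $a$ we have $q\ge\la^{-\sigma}$ and $|g(F_1)|\ge\la^{-\sigma}$. The second bound follows from the choice of $\chi$ in case (i), and from Lemma \ref{away} in case (ii). Proposition \ref{nondeg} gives $|\V\Psi|\ge\la^{-2}$ there. By Proposition \ref{tame} and (2), for $k\le p$,
\[
|\V^{k+1}\Psi|\le\la^{o(1)},\qquad|\V^ka|\le\la^{k\sigma+o(1)}.
\]
The adjoint of $\V$ for the standard Gaussian measure $\gamma$ on $E$ is
\[
\V^*=-\V+z\cdot H-\operatorname{div}_zH .
\]
Its term of order zero is a polynomial, which is $\la^{o(1)}$ on $\BB$ together with its derivatives. We apply $p$ times the identity
\[
\int a\,e^{i\theta_1\Psi}\,d\gamma=\frac1{i\theta_1}\int\V^*\Big(\frac a{\V\Psi}\Big)e^{i\theta_1\Psi}\,d\gamma .
\]
At most $2p$ factors of $\V\Psi$ appear in the denominator. Therefore
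\[
\Big|\int a\,e^{i\theta\cdot F}\,d\gamma\Big|\le\la^{-6p+4p+p\sigma+o(1)}\le\la^{-p}.
\]
Integrating over $\zeta^\perp$, we conclude that $|\E[\chi(F)e^{i\theta\cdot F}]|\le C_p|\theta|^{-p/12}$ for every $p$.

In case (i), the product of $\chi$ with the law of $F$ thus has a smooth density, for every $\chi\in C_c^\infty(O^n)$. In case (ii), all derivatives of the characteristic function of $F$ decay rapidly. So the characteristic function, and with it the density, belongs to $\mathcal S(\R^n)$.\qed

\appendix
\section{Failure of Malliavin--Sobolev regularity}

We prove Theorem \ref{counter}. Take $g\in C_b^\infty$ with $g(u)=u$ on $[-1,1]$. Take $u_0=u_+-u_-$, where $u_\pm\ge0$ are smooth, small in $L^\infty$, and positive exactly on two small discs with disjoint closures. The idea is to add to the noise a narrow bump which creates one unstable mode, and to place the bump so that $u_0$ barely excites this mode.

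\emph{Step 1: reduction to divergence form.} Fix a subset $\mathcal A'\subset\Omega_0$ of positive probability on which $\|\xi\|_{\CC^{-1-\kappa}}$ and $\|Z_Y\|_{\CC^{-\kappa}}$ are bounded. All estimates below are uniform in $\xi\in\mathcal A'$. For a large constant $M$, the equation
\[
(M-\Delta)W=Z_Y+2\nabla Y\cdot\nabla W+|\nabla W|^2
\]
is solved by contraction in $\CC^{3/2}$. Put $\varrho=e^{Y+W}$ and $\mathcal H_0=\varrho^{-2}\nabla\cdot\varrho^2\nabla+\bar\xi+MW$. For bounded $h$, as long as the solution with noise $\xi+h$ stays in $(-1,1)$, it equals
\[
u(s)=\varrho f(s),\qquad f(s)=e^{s(\mathcal H_0+h)}f_0,\qquad f_0=u_0/\varrho .
\]
For mollified noise this is a direct computation, and it passes to the limit. The operator $\mathcal H_0$ is uniformly elliptic with a bounded potential, so its heat kernel obeys two-sided Gaussian bounds \cite{Aro}. Scalar products below are taken in $L^2(\varrho^2dy)$.

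\emph{Step 2: one unstable mode.} Fix $0\le\psi\in C_c^\infty(B_1)$, non-zero and small in $L^\infty$. For large $L$ and $a\in\T^2$, set
\[
\psi_a=\psi(\sqrt L(\cdot-a)),\qquad h_a=L\psi_a-\sqrt L,\qquad\mathcal H=\mathcal H_0+h_a .
\]
Apply the Poincar\'e inequality to functions with mean zero on the disc $B(a,L^{-1/2})$. By min-max, the second eigenvalue of $\mathcal H$ is at most $C-\sqrt L$. In dimension two there are compactly supported functions equal to $1$ on $B_1$ with arbitrarily small Dirichlet energy. Testing with a rescaling of such a function shows that the top eigenvalue satisfies $cL\le E_a\le CL$.

Let $\varphi_a>0$ be the normalized ground state, and let $\Pi$ be the projection onto its orthogonal complement. The Rayleigh quotient gives $\int\psi_a\varphi_a^2\gtrsim1$, and the heat kernel bound at time $1/L$ gives $\|\varphi_a\|_\infty\lesssim\sqrt L$. Moreover, $\varphi_a=(E_a+\sqrt L-\mathcal H_0)^{-1}(L\psi_a\varphi_a)$. The Gaussian bounds and the bound on the second eigenvalue therefore yield
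\begin{equation}\label{ground}
L^{-C}e^{-C\sqrt L|y-a|}\le\varphi_a(y)\le L^Ce^{-c\sqrt L|y-a|},\qquad\|e^{s\mathcal H}\Pi\|_{L^\infty\to L^\infty}\le L^Ce^{-s\sqrt L/2}.
\end{equation}

Let $\Sigma$ be a segment disjoint from $\operatorname{supp}u_0$, with one endpoint sufficiently close to each disc. By \eqref{ground}, $\alpha_a=\ip{f_0}{\varphi_a}$ has opposite signs at the two endpoints for large $L$. It therefore vanishes at some $a_0\in\Sigma$. By the spectral gap, $\alpha_a$ and $E_a$ are Lipschitz in $a$ with constant $L^C$. Fix $t>0$. For large $L$, there is a subsegment $\Sigma'\ni a_0$, of length at least $L^{-C}e^{-tE_{a_0}}$, on which
\[
|\alpha_a|\le L^{-1}e^{-tE_a},\qquad|E_a-E_{a_0}|\le1 .
\]

\emph{Step 3: the solution stays in the linear regime.} Let $a\in\Sigma'$ and $s\le t$. The component $\alpha_ae^{sE_a}\varphi_a$ of $f(s)$ is $o(1)$ as $L\to\infty$. By \eqref{ground}, so is $\Pi f(s)$ when $s\ge L^{-1/3}$.

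For $s\le L^{-1/3}$, compare with $f^0(s)=e^{s(\mathcal H_0-\sqrt L)}f_0$. This function is bounded by $C\|u_0\|_\infty$, and by $e^{-cL^{1/3}}$ in a fixed neighbourhood of $\Sigma$. By \eqref{ground},
\[
\Pi f(s)=\Pi f^0(s)+\int_0^se^{(s-r)\mathcal H}\,\Pi\big(L\psi_af^0(r)\big)\,dr=f^0(s)+o(1).
\]
Thus $|u|\le1/2$ on $[0,t]$, provided that $\|u_0\|_\infty$ was chosen small enough.

\emph{Step 4: the derivative.} Take the direction $k=f_0/\varphi_a$, which satisfies $\|k\|_\infty\le e^{C\sqrt L}$. The derivative of $f(t)$ in this direction is $\int_0^te^{(t-s)\mathcal H}(kf(s))\,ds$. Its image under $\Pi$ is bounded by $e^{C\sqrt L}$. Its coefficient along $\varphi_a$ is
\[
e^{tE_a}\int_0^te^{-sE_a}\ip{f_0}{e^{s\mathcal H}f_0}\,ds\gtrsim L^{-1}e^{tE_a},
\]
since the integrand is non-negative, and bounded below for $s\le c/L$. By \eqref{ground}, $\|Du(t,x)\|_{L^2}\ge e^{tE_a-C\sqrt L}$ at the noise $\xi+h_a$. Hence
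\[
\int_\Sigma\|Du(t,x)\|_{L^2}^p(\xi+h_a)\,da\ge\exp\big(c(p-1)tL-o(L)\big),\qquad\xi\in\mathcal A'.
\]

On $\mathcal A'$ we have $|\xi(h_a)|+\|h_a\|_{L^2}^2\le CL$. Apply the Cameron--Martin formula for each $a$, and average over $a\in\Sigma$. This gives
\[
\E\|Du(t,x)\|^p_{L^2}\ge\exp\big((c(p-1)t-C)L-o(L)\big),
\]
with $c,C$ independent of $p,t,x$. If $(p-1)t>t_*:=C/c$, letting $L\to\infty$ shows that the expectation is infinite. Here $D$ is the pathwise derivative of Proposition \ref{linear}(d). It agrees with the Malliavin derivative for a random variable in $\DD^{1,p}$, by locality (see \cite[Section~2]{CFG}). Hence $u(t,x)\notin\DD^{1,p}$.\qed

\end{document}
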